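\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}_m}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global branches of vortex sheets]{Global branches of stationary vortex sheets for the 2D Euler equation}
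\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Qin and Zou constructed stationary vortex sheets on small, nearly circular curves near any isolated critical point of the Kirchhoff-Routh function with nonzero degree. We remove the smallness assumption. Such a critical point lies on a global branch of stationary vortex sheets. In a class of weak solutions with bounded velocity, the branch continues through self-contact and through collisions of sheets of the same sign. It contains sheets of every size unless it reaches another point vortex equilibrium, leaves every compact subset of the domain, or brings together two sheets of opposite signs. For circulations of one sign in a smooth bounded domain we obtain unconditional results. If the domain is simply connected, a single sheet grows from a point vortex until it fills the domain, taking every area and every energy. This is false for sheets carried by simple curves. If the domain has at least two holes, there is a branch containing every size, for any number of sheets. The proof applies degree theory to periodic orbits of a mollified velocity field and then removes the mollification.
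\end{abstract}

\maketitle
{\small{\bf Keywords:} Euler equation, vortex sheets, Kirchhoff-Routh function, global continuation, Leray-Schauder degree.}

\section{Introduction}

Let $\Omega\subset\mathbb R^2\cong\mathbb C$ be a domain, bounded or not, which has a Green function
\[
G(x,y)=N(x-y)-H(x,y),\qquad N(x)=-\frac1{2\pi}\ln|x| .
\]
A steady ideal flow in $\Omega$ is a solution of
\begin{equation}\label{euler}
\begin{cases}
\dv(\bu\otimes\bu)+\nabla P=0,\quad \dv\bu=0&\text{in }\Omega,\\
\bu\cdot\nu=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer normal. We consider flows determined by their vorticity $\omega$ through $\psi=\int G(\cdot,y)\,d\omega(y)$ and $\bu=\nabla^\perp\psi=-\ii\nabla\psi$.

A vortex sheet is a flow whose vorticity is a measure carried by curves. Delort \cite{Del} proved that the initial value problem has global weak solutions when the vorticity has one sign. The motion of the curves is however ill-posed in Sobolev spaces \cite{CO}, and this gives steady sheets a special interest. G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} showed that in the whole plane, stationary sheets of positive strength on finitely many disjoint smooth curves are concentric circles.

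In a domain the situation is different. For $\kappa_1,\dots,\kappa_m\neq0$, the equilibria of $m$ point vortices are the critical points of the Kirchhoff-Routh function
\[
\W(\bx)=-\sum_{i\ne j}\kappa_i\kappa_jG(x_i,x_j)+\sum_{i}\kappa_i^2H(x_i,x_i)
\]
on $\mathcal F=\{\bx\in\Omega^m: x_i\neq x_j\text{ for }i\ne j\}$. Let $\bx_0$ be an isolated critical point with $\deg(\nabla\W,\bx_0)\ne0$. Cao, Qin and Zou \cite[Theorem 1.1]{CQZ} proved that for small $\ep$ there is a stationary sheet on $m$ convex curves, close to circles of radius $\ep$, with strengths $(\kappa_i+O(\ep))/(2\pi\ep)$. As $\ep\to0$ it converges to $\sum\kappa_i\delta_{x_{0,i}}$. Related local constructions can be found in \cite{Tra,Cuba}.

The fluid inside these curves is at rest, so the solutions are hollow vortices. In the whole plane, Chen, Walsh and Wheeler \cite{CWW} continued nondegenerate point vortex configurations to global curves of hollow vortices, and Oikonomou and Walsh \cite{OW} treated periodic streets. These curves are followed until a singularity forms, such as a self-intersection, a collision, or a degeneration of the conformal map or of the velocity. The explicit solutions in \cite{LC} show that a hollow vortex can indeed pinch off. For $m=1$ the problem is Bernoulli's interior free boundary problem, see \cite{FR,HO}. Minimizing capacity gives a solution of each area \cite{AAC}, but its core need not be connected and the method does not produce a branch.

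\emph{In this paper we continue the sheets of \cite{CQZ} to large sizes, and we do not stop at the first contact.} To state the result we must allow the curves to touch. Let $\T=\mathbb R/2\pi\mathbb Z$. To $m$ loops $\bz=(z_1,\dots,z_m)\in C(\T;\Omega)^m$ we associate
\[
\Gamma_i=z_i(\T),\qquad \omega_i=\kappa_i\,(z_i)_\#\frac{ds}{2\pi},\qquad \omega=\sum_i\omega_i,\qquad y_i=\fint z_i\,ds .
\]
We call $\by=(y_1,\dots,y_m)$ the \emph{center} of $\bz$. The open set $D_i$ of points around which $z_i$ has winding number one is the $i$th \emph{core}. For $\ep>0$ we put
\[
q_i=\frac{|\kappa_i|}{2\pi\ep},\qquad \Lambda=\frac12\sum_iq_i^2\,\mathbf 1_{D_i}.
\]

\begin{definition}\label{def}
We call $\bz\in H^1(\T;\Omega)^m$ a \emph{stationary vortex sheet of size $\ep$} if the following hold for each $i$.
\begin{itemize}
\item[(S1)] The winding number of $z_i$ takes only the values $0$ and $1$, and $D_i\subset\Omega$. For $j\ne i$ we have $D_i\cap(D_j\cup\Gamma_j)=\emptyset$ and $\HH(\Gamma_i\cap\Gamma_j)=0$. If $\kappa_i\kappa_j<0$, then $\Gamma_i\cap\Gamma_j=\emptyset$.
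\item[(S2)] $\psi$ is locally Lipschitz and equals a constant $c_i$ on $\Gamma_i\cup D_i$. The velocity $\bu$ is a weak solution of the Euler equation with $P=-\frac12|\bu|^2-\Lambda$.
\item[(S3)] $\omega_i=\gamma_i\HH|_{\Gamma_i}$, where $\gamma_i$ is bounded and $|\gamma_i|\ge q_i$. At almost every point of $\Gamma_i$ there is a tangent line, $\bu$ has nontangential limits $\bu_\pm$, and the point is of one of two types. At a \emph{one-sided} point, $D_i$ has density $\frac12$, $\bu=0$ on the side of the core, and $|\bu|=|\gamma_i|=q_i$ on the other side. At a \emph{two-sided} point, $D_i$ has density $0$ and $\bu_+=-\bu_-$.
\end{itemize}
The sheet is \emph{regular} if the $\Gamma_i$ are disjoint analytic Jordan curves with interiors $D_i$.
\end{definition}

A regular sheet is a classical solution. Its curves have length $2\pi\ep$ and strength exactly $\kappa_i/(2\pi\ep)$. Two-sided points describe arcs along which a core has been pinched flat. We regard a sheet as a point $(\ep,\bz)$ of $[0,\infty)\times C(\T;\mathbb C)^m$, and a critical point $\bx$ of $\W$ as the \emph{equilibrium} $(0,\bx)$.

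Here is the main result.

\begin{theorem}\label{thm1}
Let $\kappa_1,\dots,\kappa_m\ne0$. Let $Z$ be a compact set of critical points of $\W$, isolated from the other critical points, with $\deg(\nabla\W,Z)\ne0$. Then there is a connected set $\mathcal C$ of stationary vortex sheets and equilibria which meets $Z$ and has the following properties.
\begin{itemize}
\item[(i)] For every small $\ep>0$, $\mathcal C$ contains a regular sheet of size $\ep$. Its curves are strictly convex and have the form $y_i+\ep e^{\ii\theta}+O(\ep^3)$, where $\dist(\by,Z)\to0$ and $\nabla\W(\by)=O(\ep^4)$. If $Z=\{\bx_0\}$ and $D^2\W(\bx_0)$ is invertible, then up to parametrization this is the only sheet of size $\ep$ with center near $\bx_0$.
\item[(ii)] A sheet whose loops are simple and pairwise disjoint is regular. The regular sheets form a relatively open subset of $\mathcal C$.
\item[(iii)] At least one of the following holds:
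\begin{itemize}
\item[(a)] $\mathcal C$ contains a sheet of every size $\ep\in(0,\infty)$;
\item[(b)] $\mathcal C$ contains an equilibrium outside $Z$;
\item[(c)] no compact subset of $\Omega$ contains all the curves of $\mathcal C$;
\item[(d)] $\inf_{\mathcal C}\dist(\Gamma_i,\Gamma_j)=0$ for some $i,j$ with $\kappa_i\kappa_j<0$.
\end{itemize}
\end{itemize}
\end{theorem}

Thus the sheets stay analytic until a contact occurs. Neither self-contact nor a collision of sheets of the same sign appears among the alternatives. For circulations of one sign we can say much more.

\begin{theorem}\label{thm2}
Let $\Omega$ be a smooth bounded domain with $g\ge0$ holes, and let all $\kappa_i>0$.
\begin{itemize}
\item[(i)] If $g=0$ and $m=1$, there is a branch $\mathcal C$ which starts at an equilibrium and along which the core exhausts $\Omega$. It contains sheets with every core area in $(0,|\Omega|)$, with every kinetic energy in $(0,\infty)$, and with every size in $(0,\HH(\partial\Omega)/2\pi)$.
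\item[(ii)] If $(g,m)\ne(0,1)$, all stationary vortex sheets lie in a fixed compact subset of $\Omega$, so every branch in Theorem \ref{thm1} satisfies {\rm(a)} or {\rm(b)}. If $g=0$ and $m\ge2$, it satisfies {\rm(b)} and not {\rm(a)}.
\item[(iii)] If $g\ge2$, then for every $m$ there is a branch which starts at an equilibrium and contains a sheet of every size $\ep\in(0,\infty)$.
\end{itemize}
\end{theorem}

No assumption on $\W$ is made in parts (i) and (iii). In a disc the range of sizes in (i) is optimal, see Remark \ref{disc}. One would like to have (i) with simple curves, but that statement is false.

\begin{proposition}\label{dumb}
There are a smooth, bounded, simply connected domain $\Omega$ and a number $a\in(0,|\Omega|)$ such that no regular sheet with $m=1$ has a core of area $a$. In this domain the branch of Theorem \ref{thm2}\,{\rm(i)} passes through self-touching sheets.
\end{proposition}

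\begin{remark}
For $Z=\{\bx_0\}$, Theorem \ref{thm1}\,(i) recovers the existence, convexity and convergence statements of \cite{CQZ}. The rate $|\by-\bx_0|=O(\ep)$ stated there is deduced from $\nabla\W=O(\ep)$, a step that uses an invertible Hessian. In that case we obtain $O(\ep^4)$. We claim no rate at degenerate points. The auxiliary parameter $\tau$ of \cite{CQZ} is not needed here.
\end{remark}

\begin{remark}
Some questions remain open. We do not prove that sheets with contacts are piecewise analytic. We do not know whether (d) occurs, and for $g=1$ we do not decide between (a) and (b). We also do not exclude that the cores become empty along a branch of type (a). A sheet with empty cores is a sheet of every larger size as well. So the content of (a) is that point vortices are \emph{connected} to sheets whose Bernoulli jumps $q_i^2/2$ are arbitrarily small.
\end{remark}

We now describe the proof. A circle of radius $\ep$ with uniform strength satisfies $\kappa z'=4\pi\ep^2\bu(z)$, where $\bu$ is the mean of the two one-sided velocities. We impose this equation on each loop, with $\bu$ replaced by its mollification at scale $\delta$. Such a smoothing is familiar from vortex blob methods \cite{Kra,BLT}. Its advantage here is topological. The loops become periodic orbits of one smooth autonomous vector field in the plane, so they can touch neither themselves nor each other. Degree theory, used as in Rabinowitz \cite{Rab}, then meets no geometric singularity. The main work is to let $\delta\to0$. We show that vorticity does not concentrate, and pass to the limit as in Delort \cite{Del} and Schochet \cite{Sch}. We bound the limit velocity by means of quasiregular maps, and we show that two different curves cannot share a set of positive length. Regularity is recovered from Weiss's monotonicity formula \cite{Wei} and conformal mapping. The combination of a virial identity with the isoperimetric inequality in Lemma \ref{small} is in the spirit of \cite{GPSY}.

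The paper is organized as follows. Section \ref{s2} introduces the mollified problem, and Section \ref{s3} studies its limit. Section \ref{s4} treats regularity and small sheets. In Section \ref{s5} we compute the degree. Theorems \ref{thm1} and \ref{thm2} and Proposition \ref{dumb} are proved in Section \ref{s6}.

\section{Formulation and functional setting}\label{s2}

Put $\mathsf T=\bu\otimes\bu-\frac12|\bu|^2\mathrm{Id}$ and $Q=(\partial_1\psi-\ii\partial_2\psi)^2$. The Euler equation in (S2) reads
\begin{equation}\label{stress}
\dv\mathsf T=\nabla\Lambda,\qquad\text{or equivalently}\qquad \bar\partial Q=-2\,\partial\Lambda .
\end{equation}
For $I\subset\{1,\dots,m\}$ let $\omega_I=\sum_{i\in I}\omega_i$ and $h_I=\psi-N*\omega_I$. We write $h_i$ if $I=\{i\}$, and $h$ if $I$ contains all indices. For a smooth vector field $X$ define
\[
\K_X(\omega)=\frac1{4\pi}\iint_{x\ne y}\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\omega(x)\,d\omega(y).
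\]
We use two standard facts \cite{Del,Sch}. First, if $|\omega|$ has a locally bounded potential, then
\begin{equation}\label{DS}
\int\mathsf T:DX\,dx=\K_X(\omega)-\int X\cdot\nabla h\,d\omega,\qquad X\in C_c^\infty(\Omega).
\end{equation}
For smooth $\omega$ this is the identity $\dv\mathsf T=\omega\nabla\psi$, and the general case follows by mollification. Second, the kernel of $\K_X$ is bounded and continuous off the diagonal. Hence $\K_X$ passes to weak limits of measures with supports in a fixed compact set, provided the limit of $|\omega^n|$ has no atom in $\supp X$.

Consider a stationary sheet, and suppose that the curves with indices in $I$ are disjoint from the other curves. Cutting off $X$, we get from \eqref{stress} and \eqref{DS} the virial identity
\begin{equation}\label{vir}
\K_X(\omega_I)=\sum_{i\in I}\frac{q_i^2}2\int_{D_i}\dv X\,dx+\int X\cdot\nabla h_I\,d\omega_I .
\end{equation}
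In particular, if $\Gamma_i$ meets no other curve, constant fields $X$ give
\begin{equation}\label{force}
\int\nabla h_i\,d\omega_i=0 .
\end{equation}
For point vortices one has $-2\kappa_i\nabla h_i(x_i)=\nabla_{x_i}\W(\bx)$. Finally, (S3) and the isoperimetric inequality give
\begin{equation}\label{iso}
\diam\Gamma_i\le\HH(\Gamma_i)\le2\pi\ep,\qquad |D_i|\le\pi\ep^2 .
\end{equation}

We work in the set of pairs $(\ep,\bz)\in[0,\infty)\times C(\T;\Omega)^m$ on which
\[
\Theta(\ep,\bz)=\ep+\sum_i\Big(\|z_i\|_\infty+\frac1{\dist(\Gamma_i,\partial\Omega)}\Big)+\sum_{\kappa_i\kappa_j<0}\frac1{\dist(\Gamma_i,\Gamma_j)}
\]
is finite. The function $\Theta$ is continuous there.

\begin{lemma}\label{small}
Let $(\ep_n,\bz^n)$ be stationary sheets or equilibria with $\Theta$ bounded and $\ep_n\to0$. Then a subsequence converges to an equilibrium.
\end{lemma}

\begin{proof}
By \eqref{iso}, along a subsequence each $\Gamma_i^n$ shrinks to a point $x_i\in\Omega$. Fix $i$ and let $I=\{j:x_j=x_i\}$. Since $\Theta$ is bounded, the $\kappa_j$ with $j\in I$ have the same sign. Taking $X=x-x_i$ in \eqref{vir} and using \eqref{iso}, we obtain
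\[
\frac1{4\pi}\Big(\sum_{j\in I}\kappa_j\Big)^2=\sum_{j\in I}q_j^2|D_j^n|+o(1)\le\frac1{4\pi}\sum_{j\in I}\kappa_j^2+o(1).
\]
For equilibria, $\sum_{j\in I}(x_j^n-x_i)\cdot\nabla_{x_j}\W=0$ gives the same inequality between the outer terms. Hence $I=\{i\}$. Thus $\bx\in\mathcal F$, and \eqref{force} yields $\nabla\W(\bx)=0$.
\end{proof}

We now introduce the mollified problem. Fix a radial $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$, $\rho(0)>0$ and $\int\rho=1$. Let $\rho_\delta=\delta^{-2}\rho(\cdot/\delta)$, $N_\delta=\rho_\delta*N$ and $\mathfrak m(r)=\int_{B_r}\rho$. Then, for some $c_0>0$,
\begin{equation}\label{kernel}
\nabla N_\delta(x)=-\frac{\mathfrak m(|x|/\delta)}{2\pi}\frac x{|x|^2},\qquad -D^2N_\delta\ge c_0\delta^{-2}\,\mathrm{Id}\ \text{ on }B_{c_0\delta}.
\end{equation}
Put $\psi_\delta=N_\delta*\omega-\int H(\cdot,y)\,d\omega(y)$ and $\bu_\delta=-\ii\nabla\psi_\delta$, so that $-\Delta\psi_\delta=\rho_\delta*\omega$.

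We call $\bz$ a \emph{$\delta$-sheet of size $\ep>0$} if the $z_i$ are smooth, positively oriented, simple loops, the sets $\overline{D_i}$ are disjoint and contained in $\Omega$, and
\begin{equation}\label{ode}
\kappa_i z_i'=4\pi\ep^2\,\bu_\delta(z_i),\qquad i=1,\dots,m .
\end{equation}
Each $\Gamma_i$ is then a periodic orbit of $\bu_\delta$. So $\psi_\delta$ equals a constant $c_i$ on $\Gamma_i$, and $\nabla\psi_\delta\ne0$ there.

\begin{lemma}\label{ident}
Every $\delta$-sheet satisfies, with $e=z_i'/|z_i'|$,
\begin{gather}
\int_\T|z_i'|^2ds=\frac{4\pi\ep^2}{\kappa_i}\int_{D_i}\rho_\delta*\omega\,dx\le C\ep^2,\label{H1}\\
1=-\frac{4\pi\ep^2}{\kappa_i}\fint D^2\psi_\delta(z_i)[e,e]\,ds .\label{rot}
\end{gather}
It also satisfies \eqref{vir} for every $I$, if the kernel of $\K_X$ is multiplied by $\mathfrak m(|x-y|/\delta)$ and $h_I$ is understood as $\psi_\delta-N_\delta*\omega_I$.
\end{lemma}

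\begin{proof}
Formula \eqref{H1} is Stokes' theorem for $\oint\bu_\delta\cdot dz_i$. Differentiating \eqref{ode} shows that the right side of \eqref{rot} is the mean of $(\arg z_i')'$, which equals $1$. Finally, \eqref{ode} gives
\[
\int X\cdot\nabla\psi_\delta\,d\omega_i=\frac{q_i^2}2\int_\T X(z_i)\cdot\ii z_i'\,ds=-\frac{q_i^2}2\int_{D_i}\dv X\,dx .
\]
Sum over $i\in I$ and symmetrize the term containing $\nabla N_\delta$.
\end{proof}

\section{Compactness and the limit $\delta\to0$}\label{s3}

We first show that the vorticity of a $\delta$-sheet cannot concentrate.

\begin{lemma}\label{growth}
For each $k\geq1$ there are $C_k,\delta_k>0$ such that every $\delta$-sheet with $\Theta\le k$, $\ep\ge1/k$ and $\delta\le\delta_k$ satisfies
\[
|\omega|(B_r(p))\le C_k\sqrt r\qquad\text{for all }p\text{ and all }r\ge\delta .
\]
In particular, the diameters of the curves are bounded below for small $\delta$.
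\end{lemma}

\begin{proof}
Let $I=\{i:\kappa_i>0\}$. The negative indices are treated in the same way. For small $\delta$, the derivatives of $h_I$ are bounded in a fixed neighborhood of $\supp\omega_I$. Put $\sigma=\max_p\omega_I(\overline B_\delta(p))$.

We apply the virial identity to $X=(x-p)/\sqrt{r^2+|x-p|^2}$. This is the gradient of a convex function, and $DX\ge(3r)^{-1}\mathrm{Id}$ on $B_r(p)$. Moreover $|X|\le1$ and $\dv X\le2/|x-p|$, so the right side of \eqref{vir} is bounded. The left side has a nonnegative integrand, and $\mathfrak m(|x-y|/\delta)=1$ for $|x-y|\ge\delta$. Hence $\omega_I(B_r(p))\,(\omega_I(B_r(p))-\sigma)\le Cr$, and
\begin{equation}\label{sig}
\omega_I(B_r(p))\le\sigma+C\sqrt r\qquad\text{for all }r>0 .
\end{equation}

It remains to prove $\sigma\le C\sqrt\delta$. Suppose that $\sigma_n/\sqrt{\delta_n}\to\infty$ along a sequence, and write $\psi_n$ for the mollified stream functions. Let $p_n$ realize $\sigma_n$, and let $\lambda_n$ be the image of $\omega_I^n/\sigma_n$ under $x\mapsto(x-p_n)/\delta_n$. Then $\lambda_n(\overline B_1)=1$, and $\lambda_n(B_R)\le1+o(1)\sqrt R$ uniformly in $R$ by \eqref{sig}. Along a subsequence, $\lambda_n$ converges vaguely to a probability measure $\lambda$ on $\overline B_1$. The same bound controls the tails, so
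\[
v_n(y):=\frac{\delta_n}{\sigma_n}\nabla\psi_n(p_n+\delta_ny)\longrightarrow v:=\nabla N_1*\lambda\quad\text{in }C^1_{\rm loc}.
\]
By \eqref{ode} and \eqref{H1}, $\int|v_n|^2d\lambda_n\le C\delta_n^2/\sigma_n^3\to0$. Thus $v=0$ on $\supp\lambda$, and
\[
0=\int y\cdot v\,d\lambda=-\frac1{4\pi}\iint\mathfrak m(|y-y'|)\,d\lambda(y)\,d\lambda(y').
\]
So $\lambda$ is a Dirac mass at a point $y_0$.

Up to constants, the rescaled stream functions therefore converge in $C^2_{\rm loc}$ to $N_1(\cdot-y_0)$, which has a strict maximum at $y_0$. For some $i\in I$, the rescaled curve $\Gamma_i^n$ contains points tending to $y_0$. It is connected and lies in a level set, so the whole rescaled curve shrinks to $y_0$. Then $-D^2\psi_n\ge c\,\sigma_n\delta_n^{-2}\,\mathrm{Id}$ on $\Gamma_i^n$. Since $\sigma_n\delta_n^{-2}\to\infty$, this contradicts \eqref{rot}.
\end{proof}

\begin{proposition}\label{limit}
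Let $(\ep_n,\bz^n)$ be $\delta_n$-sheets with $\delta_n\to0$, $\Theta$ bounded and $\ep_n\to\ep>0$. Then a subsequence converges uniformly to a stationary vortex sheet of size $\ep$.
\end{proposition}

\begin{proof}
By \eqref{H1} we may assume that $\bz^n\to\bz$ uniformly and weakly in $H^1$. We write $\psi_n$ for the mollified stream functions. In Steps 3 and 4 we assume $\kappa_i>0$, which is no loss of generality.

\emph{Step 1. The Euler equation.} For $\eta\ge\delta_n$, \eqref{kernel} and Lemma \ref{growth} give
\begin{equation}\label{unif}
\int|N_{\delta_n}-N_\eta|(x-y)\,d|\omega^n|(y)\le\frac1{2\pi}\int_0^\eta\mathfrak m(t/\delta_n)\,|\omega^n|(B_t(x))\frac{dt}t\le C\sqrt\eta .
\end{equation}
Hence $\psi_n\to\psi$ locally uniformly, and $\psi=c_i:=\lim c_i^n$ on $\Gamma_i$. Winding numbers converge locally uniformly off the limit curves, which have zero area. So $\mathbf 1_{D_i^n}\to\mathbf 1_{D_i}$ in $L^1$, and (S1) holds, except possibly for $\HH(\Gamma_i\cap\Gamma_j)=0$. The function $\psi$ is harmonic in $D_i$, so $\psi=c_i$ there. Since $|\omega|(B_r)\le C\sqrt r$ for all $r$, we can pass to the limit in the virial identity for the full index set. By \eqref{DS}, we obtain \eqref{stress}.

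\emph{Step 2. The velocity is locally bounded.} Let $B_{3R}\Subset\Omega$ be a disc. By \eqref{stress} there is a function $\Phi$ on $B_{3R}$ with $\partial\Phi=Q$ and $\bar\partial\Phi=-2\Lambda$. Since $\Lambda$ is bounded, $\Phi\in W^{1,p}_{\rm loc}$ for all $p<\infty$. Let $a\in\mathbb C$ satisfy $|a|>\max_iq_i^2$, and put $\Phi_a(z)=\Phi(z)-az$. Where $\Lambda\ne0$ we have $Q=0$, and elsewhere $\bar\partial\Phi_a=0$. Hence
\[
|\bar\partial\Phi_a|\le\frac{\max_iq_i^2}{|a|}\,|\partial\Phi_a|\quad\text{a.e.}
\]
So $\Phi_a$ is quasiregular. By Sto\"ilow's theorem it is a holomorphic function composed with an orientation-preserving homeomorphism \cite[\S5.5]{AIM}, and the argument principle applies to it.

Suppose also that $|a|>2R^{-1}\sup_{B_{2R}}|\Phi|$, and let $y\in B_R$. Then $\Phi_a-\Phi_a(y)$ has winding number one on $\partial B_{2R}$, so $y$ is its only zero in $B_{2R}$. Thus the quotients $(\Phi(z)-\Phi(y))/(z-y)$ omit all large values $a$. Hence $\Phi$ is Lipschitz in $B_R$, and $|\bu|^2=|Q|$ is bounded there. This proves (S2). As $\omega$ locally has one sign, it also follows that $|\omega|(B_r)\le Cr$. So $\omega_i=\gamma_i\HH|_{\Gamma_i}$ with $\gamma_i$ bounded.

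\emph{Step 3. Two curves share no set of positive length.} Suppose that $\HH(\Gamma_i\cap\Gamma_j)>0$ for some $j\ne i$. Then $\kappa_j>0$, and there is a common point through which $z_i$ and $z_j$ pass with nonzero parallel derivatives. We choose coordinates $(\xi_1,\xi_2)$ with this point as origin and with horizontal tangent. Fix $\eta>0$, then $r$ small, then $n$ large. The constants below do not depend on these choices.

Each of $\Gamma_i^n,\Gamma_j^n$ contains an arc which goes from $\xi_1=-3r$ to $\xi_1=3r$ within $\{|\xi_2|<\eta r\}$. Pushing the arcs slightly inwards, we find crosscuts $\beta_i\subset D_i^n$ and $\beta_j\subset D_j^n$ of the strip $\{|\xi_1|<2r\}$, contained in $\{|\xi_2|<\eta r\}$. They are disjoint. Let $V$ be the part of the strip between them.

Choose $l\in\{i,j\}$ with $c_l^n=\min(c_i^n,c_j^n)$. The function $\psi_n$ is superharmonic in $V$, $D_i^n$ and $D_j^n$. In particular $\psi_n>c_l^n$ on $\beta_i\cup\beta_j$. So $v=(c_l^n-\psi_n)^+\mathbf 1_V$ is subharmonic in the strip, and $\Delta v\ge|\nabla\psi_n|\,\HH|_{\Gamma_l^n\cap V}$. By Steps 1 and 2, $v\le Cr$. Let $A=\Gamma_l^n\cap V\cap\{|\xi_1|\le r\}$. Testing $\Delta v$ with a cutoff function of $\xi_1$ gives
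\[
\int_A|\nabla\psi_n|\,d\HH\le Cr^{-2}\int v\,dx\le C\eta r .
\]
On the other hand, by \eqref{ode} and Step 2,
\[
\int_A\frac{d\HH}{|\nabla\psi_n|}=\frac{8\pi^2\ep_n^2}{\kappa_l^2}\,\omega_l^n(A)\le Cr .
\]
Every vertical line with $|\xi_1|\le r$ contains a segment in $V$ which joins $\beta_i$ to $\beta_j$. This segment meets both $\Gamma_i^n$ and $\Gamma_j^n$, so $\HH(A)\ge2r$. The Cauchy-Schwarz inequality now gives $4r^2\le C\eta r^2$, which is false for small $\eta$. This completes the proof of (S1).

\emph{Step 4. The strength.} Let $0\le\varphi\in C_c^\infty$. By \eqref{ode} and Green's formula,
\[
\int_\T\varphi(z_i^n)\,|(z_i^n)'|^2ds=\frac{4\pi\ep_n^2}{\kappa_i}\int_{D_i^n}\Big(\varphi\,\rho_{\delta_n}*\omega^n+(\psi_n-c_i^n)\Delta\varphi\Big)dx .
\]
The last term tends to zero because $\psi=c_i$ on $D_i$. By lower semicontinuity, $(z_i)_\#(|z_i'|^2ds)\le4\pi\ep^2\kappa_i^{-1}|\omega|$. On $\Gamma_i$ we have $|\omega|=\omega_i$, by Step 3. Let $\mathsf n(x)$ be the number of preimages of $x$ under $z_i$. For Borel sets $A\subset\Gamma_i$, the area formula and the Cauchy-Schwarz inequality give
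\[
\int_A\mathsf n\,d\HH=\int_{z_i^{-1}(A)}|z_i'|\,ds\le\frac{\sqrt2}{q_i}\,\omega_i(A).
\]
That is,
\begin{equation}\label{lower}
\gamma_i\ge\mathsf n\,q_i/\sqrt2>0\quad\text{a.e. on }\Gamma_i .
\end{equation}

Almost every $p\in\Gamma_i$ lies on no other curve, is a Lebesgue point of $\gamma_i$, and has an approximate tangent line. Since $\Gamma_i$ is connected, its length in any small ball centered on it is at least the radius. Hence the blow-ups of $\Gamma_i$ at $p$ converge to the tangent line, say $\{\xi_2=0\}$, in the local Hausdorff sense.

Any blow-up limit of $\psi-c_i$ is Lipschitz, vanishes on this line and is harmonic off it. So it equals $-a_\pm|\xi_2|$ on $\{\pm\xi_2>0\}$, with $a_++a_-=\gamma_i(p)>0$, and the gradients converge boundedly almost everywhere. Along a subsequence, $\Lambda$ converges on each half-plane to a constant $\Lambda_\pm\in\{0,q_i^2/2\}$, and $a_\pm=0$ if $\Lambda_\pm\ne0$. Passing to the limit in \eqref{stress}, we find
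\[
a_+^2+2\Lambda_+=a_-^2+2\Lambda_- .
\]
There are only two possibilities. Either exactly one side is core, and then $\{a_+,a_-\}=\{0,q_i\}$. Or neither side is core, and then $a_+=a_-=\gamma_i(p)/2$. The proportion of each half-ball of radius $r$ occupied by $D_i$ is continuous in $r$, so the limit does not depend on the subsequence. This gives the nontangential limits and the two types in (S3).

Finally, $\nabla\mathbf 1_{D_i}=(z_i)_\#(\ii z_i'\,ds)$. Hence almost every point with $\mathsf n=1$ belongs to the reduced boundary of $D_i$ and is one-sided. At almost every two-sided point we therefore have $\mathsf n\ge2$, and $\gamma_i\ge\sqrt2\,q_i$ by \eqref{lower}.
\end{proof}

Let $\mathcal S$ consist of all the limits in Proposition \ref{limit} together with all equilibria.

\begin{corollary}\label{compact}
For each $k$, the set $\mathcal S\cap\{\Theta\le k\}$ is compact. If sheets in $\mathcal S$ converge to a sheet in $\mathcal S$, then $\psi$ converges locally uniformly, $\nabla\psi$ converges in $L^2_{\rm loc}$, and $\mathbf 1_{D_i}$ converges in $L^1$.
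\end{corollary}

\begin{proof}
The bound \eqref{H1} holds on $\mathcal S$, so every sequence has a convergent subsequence. The limit belongs to $\mathcal S$, by a diagonal argument if $\ep>0$ and by Lemma \ref{small} if $\ep=0$. The bound of Lemma \ref{growth} also passes to $\mathcal S$, and it gives the convergence of $\psi$ as in \eqref{unif}. Uniform convergence and the boundedness of $\Delta\psi$ as a measure imply the convergence of $\nabla\psi$. The cores converge because winding numbers do.
\end{proof}

\section{Regularity and uniqueness of small sheets}\label{s4}

In this section $\bz$ is a stationary sheet of size $\ep$. Let $K_i$ be the union of $\Gamma_i$ and the bounded components of its complement. Let $\phi_i$ map $\{|\zeta|>1\}$ conformally onto $\mathbb C\setminus K_i$, with $\phi_i(\infty)=\infty$ and $\phi_i'(\infty)>0$.

\begin{lemma}\label{conf}
Suppose that $K_i\subset\Omega$, that $K_i$ meets no other curve, and that almost every point of $\Gamma_i$ is one-sided. Then $\Gamma_i=\partial K_i$, the function $\mu_i=-\frac{2\pi}{\kappa_i}\partial_{|\zeta|}(\psi\circ\phi_i)$ is analytic on the unit circle, and
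\[
\omega_i=\kappa_i\,(\phi_i)_\#\Big(\mu_i\frac{d\theta}{2\pi}\Big).
\]
Moreover, $\phi_i'$ is the outer function with boundary modulus $\ep|\mu_i|$, and it extends analytically across the circle.
\end{lemma}

\begin{proof}
By the maximum principle $\psi=c_i$ on $K_i$, so $\Gamma_i=\supp\omega_i=\partial K_i$. The harmonic function $\psi\circ\phi_i$ is constant on the circle and extends across it by reflection. The formula for $\omega_i$ follows from the conformal invariance of the Dirichlet integral.

Since $\partial K_i$ has finite length, $\phi_i'$ belongs to the Hardy space $H^1$. At almost every point of the circle, $\phi_i$ has a nonzero angular derivative and takes a value which is a one-sided point, see \cite[Chapters 6 and 10]{Pom}. Therefore $|\nabla\psi|\circ\phi_i\to q_i$ along almost every radius. The function $A=2\partial(\psi\circ\phi_i)$ is holomorphic near the circle, and $|A|=(|\nabla\psi|\circ\phi_i)\,|\phi_i'|$ outside it. Hence $|\phi_i'|=|A|/q_i=\ep|\mu_i|$ almost everywhere on the circle.

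Let $O$ be the outer function with this modulus. It is analytic across the circle and has the same zeros on it as $A$. Near the circle $|O|\le C|A|\le C|\phi_i'|$, because $\nabla\psi$ is bounded. So the zero-free inner function $\phi_i'/O$ is bounded below, and is therefore equal to $1$.
\end{proof}

To verify the last hypothesis of Lemma \ref{conf} we use the functional of Weiss \cite{Wei}. For $w=\psi-c_i$ put
\[
\mathcal M(p,r)=\frac1{r^2}\int_{B_r(p)}\big(|\nabla w|^2-2\Lambda\big)dx-\frac1{r^3}\int_{\partial B_r(p)}w^2\,d\HH .
\]

\begin{lemma}\label{weiss}
Let $p\in\Gamma_i$, and suppose that $\overline B_r(p)\subset\Omega$ meets no other curve. If $\mathcal M(p,r)<0$, then $p$ is not two-sided.
\end{lemma}

\begin{proof}
Since $w$ vanishes on the support of $\Delta w$ in the ball, we have $\int_{B_t}|\nabla w|^2=\int_{\partial B_t}ww_\nu$ for almost every $t<r$. Testing \eqref{stress} with radial fields gives
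\[
\frac d{dt}\Big(t^{-2}\int_{B_t}2\Lambda\Big)=t^{-2}\int_{\partial B_t}(w_\tau^2-w_\nu^2),
\]
where $w_\tau$ is the tangential derivative. Together these identities give
\[
\partial_t\mathcal M(p,t)=2t^{-2}\int_{\partial B_t}(w_\nu-w/t)^2\ge0 .
\]
At a two-sided point, $w$ blows up to a multiple of $|\xi_2|$ and $\Lambda$ blows up to $0$. So $\mathcal M(p,0+)=0$ there.
\end{proof}

\begin{proposition}\label{open}
A stationary sheet with simple, pairwise disjoint loops is regular. The regular sheets in $\mathcal S$ form an open subset of $\mathcal S$.
\end{proposition}

\begin{proof}
Let the loops be simple and disjoint. Then $K_i=\overline{D_i}$ and almost every point is one-sided, so Lemma \ref{conf} applies. Since $\phi_i$ is injective on the circle, $\mu_i\ge0$, and the zeros of $\mu_i$ have even order. At such a zero, $\phi_i'$ would vanish to order at least two, and $\phi_i$ could not be univalent in the exterior disc. Hence $\mu_i>0$ and $\Gamma_i$ is analytic.

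Now let $(\ep_n,\bz^n)\in\mathcal S$ converge to a regular sheet. For the limit, $\mathcal M(p,0+)=-\pi q_i^2/2$ at every $p\in\Gamma_i$. By Corollary \ref{compact}, Lemma \ref{weiss} and a finite covering of $\Gamma_i$, the curve $\Gamma_i^n$ has no two-sided points for large $n$. The set $K_i^n$ lies in a small neighborhood of $\overline{D_i}$, so Lemma \ref{conf} applies to it.

By Carath\'eodory's kernel theorem, $\phi_i^n\to\phi_i$ locally uniformly. The functions $\psi^n\circ\phi_i^n-c_i^n$ are harmonic in a fixed annulus, vanish on the unit circle, and converge. Hence $\mu_i^n\to\mu_i>0$ with all derivatives. By Lemma \ref{conf}, $\phi_i^n\to\phi_i$ in $C^1$ on the circle. So $\Gamma_i^n$ is an analytic Jordan curve, and its interior is the core.
\end{proof}

\begin{proposition}\label{local}
Let $\mathcal O\Subset\mathcal F$. If $\ep$ is small, every stationary sheet of size $\ep$ with center $\by\in\overline{\mathcal O}$ is regular, and
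\begin{equation}\label{exp}
\phi_i(e^{\ii\theta})=y_i+\ep e^{\ii\theta}+O(\ep^3)\ \text{ in }C^2,\qquad\nabla\W(\by)=O(\ep^4).
\end{equation}
If $\bx_0$ is a critical point with invertible Hessian, then for small $\ep$ there is, up to parametrization, at most one sheet of size $\ep$ with center in a fixed small neighborhood of $\bx_0$.
\end{proposition}

\begin{proof}
Choose $r_0$ such that the discs $\overline B_{3r_0}(y_i)$ are disjoint and contained in $\Omega$ for all $\by\in\overline{\mathcal O}$. By \eqref{iso}, $h_i$ is harmonic and bounded in $B_{2r_0}(y_i)$, and $|c_i|\ge\frac{|\kappa_i|}{2\pi}|\ln\ep|-C$. For $p\in\Gamma_i$, we have $w=-c_i+O(1)$ and $\nabla w=O(1)$ on $\partial B_{r_0}(p)$. Hence
\[
\mathcal M(p,r_0)\le r_0^{-2}\int_{\partial B_{r_0}}ww_\nu-r_0^{-3}\int_{\partial B_{r_0}}w^2\le C|c_i|-c\,c_i^2<0 .
\]
By Lemma \ref{weiss}, Lemma \ref{conf} applies.

Write $h_i=\operatorname{Re}\mathfrak h_i$ with $\mathfrak h_i$ holomorphic. Since $|\phi_i(\zeta)-y_i|\le C\ep|\zeta|$, we can expand $\mathfrak h_i\circ\phi_i=\sum_{n\in\mathbb Z}a_n\zeta^n$ in $1<|\zeta|<c/\ep$, with $|a_n|\le C(C\ep)^n$ for $n\ge1$. The function
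\[
\psi\circ\phi_i-c_i+\frac{\kappa_i}{2\pi}\ln|\zeta|-\operatorname{Re}\sum_{n\ge1}(a_n\zeta^n-\bar a_n\zeta^{-n})
\]
extends to a bounded harmonic function in $\{|\zeta|>1\}$ and vanishes on the circle. So it is zero, and
\begin{equation}\label{mu}
\mu_i=1-\frac{4\pi}{\kappa_i}\operatorname{Re}\sum_{n\ge1}na_n\zeta^n,\qquad \log\frac{\phi_i'}\ep=\ell_0+2\sum_{n\ge1}\ell_{-n}\zeta^{-n},
\end{equation}
where $\ell_n$ are the Fourier coefficients of $\ln\mu_i$. As $\phi_i'$ has no term in $\zeta^{-1}$, we have $\ell_{-1}=0$, which forces $a_1=O(\ep^2)$. Hence $\mu_i=1+O(\ep^2)$ with all derivatives. The expansion of $\phi_i$ follows, and so does regularity.

The complex moments $\int(x-y_i)^n\,d\omega_i$ vanish for $n=1$ and are $O(\ep^4)$ for $n\ge2$. Since $\nabla_xG$ and $\nabla_xH$ are harmonic in each variable, \eqref{force} gives $\nabla\W(\by)=O(\ep^4)$.

For uniqueness, write $\phi_i=y_i+\ep\,\Xi_i$, so that $\fint\Xi_i\mu_i\,d\theta=0$. Consider two sheets of the same size. Let $d_1=|\by-\tilde\by|$ and $d_2=\sum_i\|\mu_i-\tilde\mu_i\|$, where the norm is the sum of the moduli of the Fourier coefficients. By the second formula in \eqref{mu}, $|\Xi_i-\tilde\Xi_i|\le Cd_2$ for $1\le|\zeta|\le2$. Hence $h_i-\tilde h_i$ and its derivatives are $O(d_1+d_2)$ near $x_{0,i}$. Cauchy's formula on $|\zeta|=2$ gives $|a_n-\tilde a_n|\le C2^{-n}\ep(d_1+d_2)$ for $n\ge1$. So $d_2\le C\ep(d_1+d_2)$.

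Equation \eqref{force} has the form $\nabla\W(\by)=\ep\,\mathcal R(\ep,\by,\Xi,\mu)$, with $\mathcal R$ uniformly Lipschitz in its last three arguments. Since the Hessian is invertible, $d_1\le C\ep(d_1+d_2)$. Thus $d_1=d_2=0$.
\end{proof}

\section{Linearization and degree}\label{s5}

We use the Leray-Schauder degree in the following form, see \cite[\S12]{GD}. Suppose that a family of maps, defined on an open subset of the product of an interval and a Banach space, is locally a compact perturbation of the identity. Let $\Sigma$ be a compact set of zeros which is relatively open in the set of all zeros. Then the degree in a small neighborhood of each slice of $\Sigma$ is defined, and it does not depend on the parameter.

Fix $\delta>0$. Let $E=\{f\in C(\T;\mathbb C):\operatorname{Im}\fint f=0\}$. We denote by $\partial^{-1}$ the operator that subtracts the mean and takes the primitive with mean zero. For $\ep>0$ and $(\bx,\mathbf f)\in\mathbb C^m\times E^m$, put
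\[
z_i=x_i+\ep\,\partial^{-1}(\ii e^{\ii s+f_i}),\qquad \alpha_i=\Big(\fint|e^{f_i}|\,ds\Big)^{-2}.
\]
When the loops lie in $\Omega$, we define for $t\in[0,1]$
\begin{align*}
w_i^t(x)&=t\,\frac{4\pi\ep^2}{\kappa_i}\Big(\bu_\delta(x)-\fint\bu_\delta(z_i)\,ds\Big)+(1-t)\,\ii\alpha_i(x-x_i),\\
F_i^t&=-2t\int\nabla\psi_\delta\,d\omega_i+(1-t)\nabla_{x_i}\W(\bx).
\end{align*}
For $t<1$ we require $\bx\in\mathcal F$. For $t=1$ the last terms are omitted.

Call $V\in C(\T;\mathbb C)$ \emph{admissible} if $V=\ii\ep e^{\ii s+\ii\beta+f}$ with $|\beta|<\pi/2$ and $f\in E$. This is an open condition, and $\mathcal LV:=f$ is a smooth function of $V$. On the open set where all $w_i^t\circ z_i$ are admissible, we put
\[
\mathcal T^t_\ep(\bx,\mathbf f)=\big(F_i^t,\ f_i-\mathcal L(w_i^t\circ z_i)\big)_{i=1}^m .
\]
Since $\partial^{-1}$ is compact, this is locally a compact perturbation of the identity. We say that a $\delta$-sheet is \emph{normalized} if $z_i'=\ii\ep e^{\ii s+f_i}$ with $f_i\in E$. Every normalized $\delta$-sheet is a zero of $\mathcal T^1_\ep$.

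\begin{lemma}\label{zeros}
At a zero of $\mathcal T_\ep^t$, each $z_i$ is a simple, positively oriented loop and $z_i'=w_i^t(z_i)$. If $t=1$, then \eqref{ode} holds. If along a sequence of zeros $t$, $\ep$, $(1-t)\alpha_i$ and $\bz$ converge, with $\ep>0$ in the limit and with nonconstant limit loops in $\Omega$, then $\mathbf f$ converges and the functions $w_i^t\circ z_i$ have admissible limits.
\end{lemma}

\begin{proof}
The function $w_i^t\circ z_i$ has mean zero. At a zero it equals $e^{\ii\beta}\,\ii\ep e^{\ii s+f_i}$, so $w_i^t(z_i)=e^{\ii\beta}z_i'$. Write $w_i^t=-\ii\nabla\Psi$. Then
\[
0=\int_\T\nabla\Psi(z_i)\cdot z_i'\,ds=-\sin\beta\int_\T|z_i'|^2ds ,
\]
so $\beta=0$. Thus $z_i$ is a periodic orbit of a planar vector field, and its tangent turns by $2\pi$. By the theorem of turning tangents, it is traversed once and counterclockwise. For $t=1$, the equation $F_i^1=0$ means $\fint\bu_\delta(z_i)=0$, which gives \eqref{ode}.

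For the last statement, the differential equation gives $C^1$ convergence of the loops. The limit is a nonconstant orbit, so its derivative never vanishes. Hence this derivative is admissible, with $\beta=0$, and $f_i=\mathcal Lz_i'$ converges.
\end{proof}

\begin{proposition}\label{index}
Let $\mathcal O\Subset\mathcal F$ be open, with no critical point of $\W$ on $\partial\mathcal O$. Let $\ep$ be small, and let $\delta$ be small depending on $\ep$. Then the normalized $\delta$-sheets of size $\ep$ with center in $\mathcal O$ form a compact, relatively open set of zeros of $\mathcal T^1_\ep$, and their total degree is $\deg(\nabla\W,\mathcal O)$.
\end{proposition}

\begin{proof}
Take $r_0$ as in Proposition \ref{local} and $\delta<r_0$. We restrict $\mathcal T^t_\ep$ to the open set where $\bx\in\mathcal O$ and $\|z_i-x_i\|_\infty<r_0$. By \eqref{H1} and Lemma \ref{zeros}, its zeros for $t=1$ are exactly the sheets in the statement. We show that the zeros for $t\in[0,1]$ form a compact set.

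At a zero, let $L_i$ be the length of $\Gamma_i$. Then $\alpha_i=(2\pi\ep/L_i)^2$. Stokes' theorem and the isoperimetric inequality give
\[
\int_\T|z_i'|^2ds=\int_{D_i}\operatorname{curl}w_i^t\,dx\le4\pi\ep^2+2\alpha_i|D_i|\le6\pi\ep^2 .
\]
So $L_i\le4\pi\ep$, and $\|z_i-x_i\|_\infty\le r_0/2$. The self-interaction $\int\nabla N_\delta*\omega_i\,d\omega_i$ vanishes by antisymmetry. Hence $F_i^t=\nabla_{x_i}\W(\bx)+O(\ep)$, and $\bx$ stays in a compact subset of $\mathcal O$.

Next, as in \eqref{rot},
\[
1=-t\,\frac{4\pi\ep^2}{\kappa_i}\fint D^2\psi_\delta(z_i)[e,e]\,ds+(1-t)\alpha_i .
\]
If $L_i\le c_0\delta$, then by \eqref{kernel} the right side is at least
\[
t\,4\pi\ep^2(c_0\delta^{-2}-C)+(1-t)\Big(\frac{2\pi\ep}{c_0\delta}\Big)^2,
\]
which exceeds $1$ for small $\delta$. So $L_i\ge c_0\delta$, and Lemma \ref{zeros} gives compactness. The degree can therefore be computed at $t=0$.

At $t=0$ the map is the product of $\nabla\W$ and $m$ copies of $f\mapsto f-\mathcal N(f)$, where
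\[
\mathcal N(f)=\mathcal L\big(\ii\ep\,\alpha(f)\,\partial^{-1}(\ii e^{\ii s+f})\big).
\]
A zero satisfies $z'=\ii\alpha(z-x)$ and is simple, so $\alpha=1$ and $z$ is a circle. Then $f$ is a real constant, and $\alpha=1$ gives $f=0$. The linearization at this zero is
\[
D\mathcal N(0)\Big(\sum_n\hat f_ne^{\ii ns}\Big)=-\hat f_0+\sum_{n\ne0,-1}\frac{\hat f_n}{n+1}e^{\ii ns}.
\]
All its eigenvalues are real and smaller than $1$. So the index of $f=0$ is $+1$, and the product formula finishes the proof.
\end{proof}

\section{Existence of global branches}\label{s6}

{\bf Proof of Theorem \ref{thm1}.} We claim that some component $\mathcal C$ of $\mathcal S$ which meets $Z$ either has $\Theta$ unbounded or contains an equilibrium outside $Z$.

Suppose not. By Corollary \ref{compact}, $\mathcal S$ is locally compact and every component meeting $Z$ is compact. In a locally compact metric space, a compact component has arbitrarily small compact open neighborhoods. Since $Z$ is compact, there is a compact, relatively open set $\mathcal A\subset\mathcal S$ which contains $Z$ and no other equilibrium. Choose an open neighborhood $\mathcal V$ of $\mathcal A$ such that $\Theta\le k$ on $\overline{\mathcal V}$ and $\mathcal S\cap\overline{\mathcal V}=\mathcal A$. Choose an open set $\mathcal O\Subset\mathcal F$ containing $Z$, such that $\{0\}\times\overline{\mathcal O}\subset\mathcal V$ and $\overline{\mathcal O}$ contains no other critical point.

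Fix $\ep_1>0$ so small that Proposition \ref{index} applies and the following two statements hold. Every $\delta$-sheet of size $\ep_1$ with center in $\mathcal O$ lies in $\mathcal V$; this is possible by \eqref{H1}. Every element of $\mathcal A$ of size $\ep_1$ has its center in $\mathcal O$; this is possible by compactness.

Let $\Sigma$ be the set of normalized $\delta$-sheets in $\overline{\mathcal V}$ with $\ep\ge\ep_1$. By Proposition \ref{limit}, these sheets accumulate only on $\mathcal A$ as $\delta\to0$. So for small $\delta$, which we now fix, $\Sigma\subset\mathcal V$. Moreover, the slice of $\Sigma$ at $\ep_1$ consists exactly of the normalized $\delta$-sheets with center in $\mathcal O$.

Among simple loops, having disjoint closed interiors inside $\Omega$ is an open condition. By Lemma \ref{zeros}, $\Sigma$ is therefore relatively open among the zeros of $\mathcal T^1$ with $\ep\ge\ep_1$.

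The set $\Sigma$ is also compact. Indeed, by \eqref{H1} and Lemmas \ref{growth} and \ref{zeros}, every sequence in $\Sigma$ has a subsequence which converges to a zero of $\mathcal T^1$ in $\overline{\mathcal V}$. The limit loops are simple, and their interiors are disjoint and lie in $\Omega$. They are orbits of the same smooth field $\bu_\delta$, so two of them that meet must coincide. This is impossible, because the interiors are disjoint. Hence the limit is a $\delta$-sheet.

The degree of the slices of $\Sigma$ is thus independent of $\ep$. It is zero for $\ep>k$. By Proposition \ref{index}, it equals $\deg(\nabla\W,Z)\ne0$ at $\ep_1$. This contradiction proves the claim.

If $\Theta$ is unbounded on the connected set $\mathcal C$, then (a), (c) or (d) holds. This proves (iii). Part (ii) is Proposition \ref{open}.

For (i), let $\ep'>0$ be small. By \eqref{exp}, no element of $\mathcal C$ with $\ep\le\ep'$ has its center on $\partial\mathcal O$. Suppose that $\mathcal C$ contains no sheet of size $\ep'$ with center in $\mathcal O$. Then $\mathcal C\cap\{\ep<\ep',\ \by\in\mathcal O\}$ is open and closed in $\mathcal C$, and so equals $\mathcal C$. This contradicts the claim. The remaining assertions of (i) follow from Proposition \ref{local}.
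\qed

\medskip

From now on $\Omega$ is smooth and bounded, with $g$ holes, and all $\kappa_i>0$. Let $b=|\nabla\psi|$ on $\partial\Omega$, and put $\hat\omega=\omega-b\,\HH|_{\partial\Omega}$. Then $\int_{\partial\Omega}b=\sum\kappa_i$ and $N*\hat\omega=\psi\mathbf 1_\Omega$. For a stationary sheet and a smooth field $X$ on $\mathbb R^2$, we apply \eqref{DS} in the whole plane and then use \eqref{stress}. This gives
\begin{equation}\label{wall}
\K_X(\hat\omega)=\int_\Omega\mathsf T:DX\,dx=\int_\Omega\Lambda\dv X\,dx-\frac12\int_{\partial\Omega}b^2\,X\cdot\nu\,d\HH .
\end{equation}
By \eqref{iso}, $\int\Lambda\le\sum\kappa_i^2/8\pi$. Taking $X=\nu$ on $\partial\Omega$, we conclude that
\begin{equation}\label{L2}
\|b\|_{L^2(\partial\Omega)}\le C\qquad\text{for all stationary sheets of all sizes.}
\end{equation}
For point vortices at $\bx\in\mathcal F$ we write $\K_X(\hat\omega)=-\int X\cdot\mathrm{p.v.}(\nabla N*\hat\omega)\,d\hat\omega$. On $\partial\Omega$ the principal value is the mean $-\frac12b\nu$ of the two one-sided gradients. Hence
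\begin{equation}\label{wallp}
\K_X(\hat\omega)=\frac12\sum_iX(x_i)\cdot\nabla_{x_i}\W(\bx)-\frac12\int_{\partial\Omega}b^2\,X\cdot\nu\,d\HH .
\end{equation}

For equal circulations, the next formula goes back to Chen and Lin \cite{CL}. We include a proof.

\begin{lemma}\label{total}
The set $Z_*$ of all critical points of $\W$ is compact in $\mathcal F$, and
\[
\deg(\nabla\W,Z_*)=\prod_{i=1}^m(2-g-i).
\]
\end{lemma}

\begin{proof}
Let $d\in C_c^\infty(\mathbb R^2)$ be positive in $\Omega$ and equal to $\dist(\cdot,\partial\Omega)$ in $\Omega$ near the boundary. Put $X=-\nabla d$. For $s\in[0,1]$ define
\[
Y_i^s(\bx)=\frac{X(x_i)}{d(x_i)}+\Big(\sum_{j<i}+\,s\sum_{j>i}\Big)\frac{\kappa_i\kappa_j}\pi\,\frac{x_i-x_j}{|x_i-x_j|^2}.
\]
We deform $\nabla\W$ linearly to $Y^1$, and then $Y^1$ to $Y^0$. We claim that the zeros stay in a compact subset of $\mathcal F$.

Suppose that some point tends to $\partial\Omega$. Then $b\,\HH$ develops an atom, so $\int b^2\to\infty$. By \eqref{wallp}, $\sum_iX(x_i)\cdot\nabla_{x_i}\W\to+\infty$. Also $\sum_iX(x_i)\cdot Y^1_i\to+\infty$, since $X$ is Lipschitz. So the first deformation has no zeros near $\partial\Omega$. For the second, let $i$ minimize $d(x_i)$. By Taylor's formula, $X(x_i)\cdot(x_i-x_j)\ge-C|x_i-x_j|^2$ for all $j$. Hence $X(x_i)\cdot Y_i^s\ge1/d(x_i)-C>0$.

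Suppose next that all points stay in a compact subset of $\Omega$ and that a group of them collides. Let $x_i,x_j$, with $i>j$, realize the diameter of the group, and let $e=(x_i-x_j)/|x_i-x_j|$. Then $e\cdot(x_i-x_l)\ge0$ for all $l$ in the group. Along both deformations, the $i$th field therefore has $e$-component at least $c/|x_i-x_j|-C>0$. This proves the claim.

The system $Y^0=0$ is triangular. For fixed distinct $x_1,\dots,x_{i-1}$, the field $x_i\mapsto Y_i^0$ points outwards near $\partial\Omega$ and has index $+1$ at each of these $i-1$ points. Its zeros therefore have total degree $(1-g)-(i-1)$. By Sard's theorem we may add small constants to $Y_1^0,Y_2^0,\dots$ in turn so that all zeros are nondegenerate. Counting them with signs gives the product.
\end{proof}

\begin{lemma}\label{fill}
Let $(\ep_n,\bz^n)$ be stationary sheets with $\min_i\dist(\Gamma_i^n,\partial\Omega)\to0$. Then $g=0$ and $m=1$. Along a subsequence, every compact subset of $\Omega$ eventually lies in $D_1^n$, $2\pi\ep_n\to\HH(\partial\Omega)$, and $c_1^n\to0$.
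\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\Gamma_i^n\to\Gamma_i\subset\overline\Omega$ in the Hausdorff distance and that $\ep_n\to\ep\in[0,\infty]$. We may also assume that $b_n\rightharpoonup b$ in $L^2(\partial\Omega)$, by \eqref{L2}, and that $\omega^n\rightharpoonup\omega^\circ+\omega^\partial$, where the two parts are carried by $\Omega$ and $\partial\Omega$. Testing with harmonic functions gives
\begin{equation}\label{bal}
b\,\HH=b^\circ\HH+\omega^\partial,
\end{equation}
where $b^\circ\HH\ge0$ is the balayage of $\omega^\circ$ onto $\partial\Omega$. In particular $\omega^\partial$ has no atoms.

Let $J\ne\emptyset$ be the set of $i$ such that $\Gamma_i$ meets $\partial\Omega$. Such a $\Gamma_i$ is not a point, since $\omega^\partial$ has no atoms. So $\ep>0$, and the capacity of $\Gamma_i^n$ relative to $\Omega$ tends to infinity. Since
\[
(c_i^n)^2\operatorname{cap}(\Gamma_i^n,\Omega)\le\int_\Omega|\nabla\min(\psi^n,c_i^n)|^2dx\le c_i^n\sum_j\kappa_j,
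\]
we get $c_i^n\to0$ for $i\in J$. By lower semicontinuity, the Green potential of $\omega^\circ$ vanishes on $\Gamma_i\cap\Omega$. So either $\omega^\circ=0$, or $\Gamma_i\subset\partial\Omega$ for all $i\in J$. In both cases $\omega^\circ$ has compact support in $\Omega$, and $\omega^\partial\ne0$.

Choose $X$ with $X=\nu$ on $\partial\Omega$, supported so close to $\partial\Omega$ that its support avoids $\supp\omega^\circ$ and the curves and cores with indices outside $J$. By \eqref{bal}, $\hat\omega^n\rightharpoonup\omega^\circ-b^\circ\HH$, and the limit of $|\hat\omega^n|$ has no atoms in $\supp X$. Hence \eqref{wall} gives
\begin{equation}\label{jump}
\frac12\int_{\partial\Omega}b_n^2-\int_\Omega\Lambda_n\dv X\longrightarrow-\K_X(\omega^\circ-b^\circ\HH)=\frac12\int_{\partial\Omega}(b^\circ)^2 .
\end{equation}
On the other hand, $\liminf\int b_n^2\ge\int b^2>\int(b^\circ)^2$, by \eqref{bal}. So $\liminf\int\Lambda_n\dv X>0$. Therefore $\ep<\infty$, and along a subsequence $|D_i^n|\ge c>0$ for some $i\in J$.

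Since $\ep<\infty$, the lower bound on the strength in (S3) gives $\Gamma_i\cap\Omega\subset\supp\omega^\circ$. So $\Gamma_i\subset\partial\Omega$ in either of the two cases above. Hence $D_i^n$ eventually contains every compact subset of $\Omega$, and $\omega^\circ=0$ by (S1). The connected set $\Gamma_i$ lies in one component of $\partial\Omega$. If there were another component, a fixed neighborhood of it would avoid $\Gamma_i^n$. The winding number would vanish on this neighborhood, because $D_i^n\subset\Omega$. This is impossible, so $g=0$.

Now \eqref{jump} gives $\int b_n^2\to q_i^2\,\HH(\partial\Omega)$, where $q_i=\kappa_i/(2\pi\ep)$. By \eqref{iso} and the lower semicontinuity of perimeter, $\HH(\partial\Omega)\le2\pi\ep$. Thus
\[
\sum_j\kappa_j=\int_{\partial\Omega}b_n\le\Big(\HH(\partial\Omega)\int_{\partial\Omega}b_n^2\Big)^{1/2}\longrightarrow q_i\,\HH(\partial\Omega)\le\kappa_i .
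\]
Hence $m=1$ and $2\pi\ep=\HH(\partial\Omega)$.
\end{proof}

{\bf Proof of Theorem \ref{thm2}.} We first show that the sizes are bounded when $g=0$. Let $F$ map $\Omega$ conformally onto the unit disc, and let $X=F/F'$. This field is holomorphic, so $\mathsf T:DX=0$ in $\Omega$. Also $X\cdot\nu=1/|F'|\ge c$ on $\partial\Omega$. By \eqref{wall},
\begin{equation}\label{bound}
\frac12\int_{\partial\Omega}b^2\,X\cdot\nu=\int_\Omega\Lambda\dv X\le\frac C{\ep^2}.
\end{equation}
Since $\int b=\sum\kappa_i$, this gives $\ep\le C$. So (a) cannot occur when $g=0$.

Alternative (d) never occurs for circulations of one sign. By Lemmas \ref{total} and \ref{fill}, (c) can occur only if $(g,m)=(0,1)$. This proves (ii).

In cases (i) and (iii), Lemma \ref{total} shows that Theorem \ref{thm1} applies with $Z=Z_*$. For this choice (b) is impossible. If $g\ge2$, only (a) remains, which proves (iii).

If $(g,m)=(0,1)$, only (c) remains. By Lemma \ref{fill}, $\mathcal C$ contains a sequence along which the core area tends to $|\Omega|$, the size tends to $\HH(\partial\Omega)/2\pi$, and the energy $\frac12\int|\bu|^2=\frac12\kappa_1c_1$ tends to $0$. As $\ep\to0$ near an equilibrium, the area tends to $0$ and the energy tends to $\infty$. By Corollary \ref{compact}, these quantities are continuous on $\mathcal C$, the energy with values in $(0,\infty]$. Since $\mathcal C$ is connected, they take all intermediate values.
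\qed

\begin{remark}\label{disc}
For $m=1$ in the unit disc, \eqref{bound} with $X=x$ reads $\frac12\int b^2=q_1^2|D_1|<\pi q_1^2$. Hence $\kappa_1^2\le2\pi\int b^2<\kappa_1^2/\ep^2$, and there is no sheet of size $\ep\ge1$.
\end{remark}

{\bf Proof of Proposition \ref{dumb}.} We may take $\kappa_1=1$, and we drop the index. Let $\Omega$ be a smooth dumbbell with the following properties. It contains the unit discs centered at $\pm2$, its area is at most $2\pi+C\eta$, and its intersection with $\{|\operatorname{Re}x|\le\frac12\}$ is the rectangle $|\operatorname{Im}x|<\eta$. We show that $a=3\pi/2$ has the required property for small $\eta$.

Suppose that a regular sheet has $|D|=3\pi/2$. Then $D$ meets both discs and crosses the rectangle. Integrating over vertical segments, we get $c=\int|\nabla\psi|^2\ge c^2/\eta$, where $c=c_1$. So $c\le\eta$.

Let $f$ be the inverse of the complex potential with imaginary part $c-\psi$. It is $1$-periodic, and it maps the strip $\{0<\operatorname{Im}w<c\}$ modulo $\mathbb Z$ conformally onto $\Omega\setminus\overline D$. On $\mathbb R$ we have $|f'|=1/q$. Since $c<1$, $f$ is univalent in every disc contained in the strip. Koebe's distortion theorem gives $|f''/f'|\le8/c$ on the line $\operatorname{Im}w=c/2$. The periodic function $f''/f'$ is imaginary on $\mathbb R$. By reflection and the maximum principle, the same bound holds for $0\le\operatorname{Im}w\le c/2$. Therefore
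\[
e^{-4}\le q\,|f'(w)|\le e^4\qquad\text{for }0\le\operatorname{Im}w\le c/2 .
\]

Put $\ell=c/q$. The lower bound gives $|\Omega|\ge e^{-8}c/(2q^2)$, so $\ell^2\le Cc\le C\eta$. By the upper bound, every point of $\Gamma$ is within $C\ell$ of a point $y$ with $\psi(y)=c/2$. Since $\diam\Gamma\ge1$, Beurling's estimate gives
\[
\frac12=1-\frac{\psi(y)}c\le C\Big(\frac{\ell}{\min(\dist(y,\partial\Omega),\frac12)}\Big)^{1/2}.
\]
Thus $\Gamma$ lies within $C\sqrt\eta$ of $\partial\Omega$. Each of the two discs of radius $1-C\sqrt\eta$ centered at $\pm2$ is then either inside or outside $D$. So $|D|$ is within $C\sqrt\eta$ of $0$, $\pi$ or $2\pi$, a contradiction.

The branch of Theorem \ref{thm2}\,(i) contains a sheet with core area $3\pi/2$. By Proposition \ref{open}, its loop is not simple.
\qed

\end{document}
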